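\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\newcommand{\condprob}[2]{\mathbf P\big(#1\bigm|#2\big)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stuck Walks and Wirtinger's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erschler, T\'oth and Werner on the trapping of a walk on the integers that is repelled by its local time on the adjacent edges and attracted by its local time on the next ones. The edge that the walk crosses always nearly minimizes a potential, which is a linear function of the local times. As a result, a single quadratic form controls the whole local time profile. The critical values of the model appear as the constants in the discrete Wirtinger inequality.
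\end{abstract}

\section{Introduction and statement of the result}

For a nearest neighbour path $(X_n,n\ge0)$ in $\Z$, write $\ell(n,j)$ for the number of crossings of the edge $\{j-1,j\}$, in either direction, during the first $n$ steps. We call this edge the edge $j$. Given a real number $\alpha$, the \emph{stream} at the site $j$ at time $n$ is
\begin{equation}\label{Delta}
\Delta(n,j):=-\alpha\ell(n,j-1)+\ell(n,j)-\ell(n,j+1)+\alpha\ell(n,j+2).
\end{equation}
Put $\Delta_n:=\Delta(n,X_n)$ and fix $\beta>0$. The random walk of Erschler, T\'oth and Werner \cite{ETW} starts at $X_0=0$ and moves according to
\begin{equation}\label{law}
\condprob{X_{n+1}=X_n\pm1}{\cF_n}
=\frac{\exp(\pm\beta\Delta_n)}{\exp(\beta\Delta_n)+\exp(-\beta\Delta_n)},
\end{equation}
where $\cF_n=\sigma(X_0,\dots,X_n)$. For $\alpha=0$ this is the ``true'' self-avoiding walk with edge repulsion of \cite{Toth}. For $\alpha>0$ the repulsion competes with an attraction, which may trap the walk. The other regimes are surveyed in \cite{ETW2}.

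Let $\cL$ be the interval of sites that are visited infinitely often. If $\cL$ is finite and non-empty, the walk eventually stays in $\cL$. Set $\alpha_1:=+\infty$ and
$$
\alpha_L:=\frac1{1+2\cos(2\pi/(L+2))}\qquad(L\ge2).
$$
This sequence decreases to $1/3$. We give a new proof of the main theorem of \cite{ETW}.

\begin{theorem}[Erschler, T\'oth, Werner]\label{main}
Let $L\ge1$.
\begin{itemize}
\item[(i)] If $\alpha_{L+1}<\alpha<\alpha_L$, then $\#\cL=L+2$ with positive probability.
\item[(ii)] If $\alpha<\alpha_{L+1}$, then almost surely the walk does not get stuck on $L+2$ or fewer sites: either $\#\cL>L+2$ or $\cL=\emptyset$.
\end{itemize}
\end{theorem}

The alternative $\cL=\emptyset$, that is $|X_n|\to\infty$, is left implicit in the printed statement of \cite{ETW}. What is proved there is (ii) as written above, and the consequence drawn there for $\alpha\le1/3$ is $\#\cL\in\{0,\infty\}$. See also the restatement in \cite[Theorem 1.1]{Kious}. We also recover the law of large numbers for the local times that accompanies the theorem in \cite{ETW}; this is Corollary \ref{lln} below.

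The proof in \cite{ETW} couples $X$ with a reflected walk, and shows that the latter cannot build a strong stream without first jumping against a strong stream. This last step is the hard one. It uses a hierarchy of thresholds, nested time intervals, an induction over the sites, and the stability of a linear system on each shorter interval. Kious \cite{Kious} later proved, building on Theorem \ref{main}, that $\#\cL\in\{L+2,L+3\}$ almost surely under the assumption of (i). We use no result from either paper.

Our argument replaces the hard step by the expansion of a square. The stream is minus the gradient of a potential $A\ell$, where $A$ is a symmetric matrix, and the walk always crosses an edge where this potential is nearly minimal. Hence the quadratic form of $A$, evaluated at the deviation of the local times from their equilibrium profile, grows slowly. By the discrete Wirtinger inequality \cite{FTT}, this form is positive definite on such deviations when $\alpha<\alpha_L$. Both parts of the theorem follow from the resulting estimate, without an auxiliary walk or any analysis of subintervals.

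Several ingredients are borrowed. The equilibrium profile and the idea of a pathwise estimate in terms of upstream jumps come from \cite{ETW}. Our Lemma \ref{valley} is the elementary Lemma 4(ii) of that paper, read as a statement about the potential. The matrix $A$, applied to the gradient of the local times, appears in the stationary measures of \cite{ETW2}. The quadratic estimate is the standard one for Welling's herding algorithm \cite{Welling,CWS}, which is a form of the Frank--Wolfe method \cite{BLO}. The new observation is that a stuck walk performs this algorithm, up to a small error.

\section{Probabilistic part of the argument}\label{s:prob}

Unless stated otherwise, $L\ge1$ and $0<\alpha<\alpha_L$ are fixed. Let $E:=\{1,\dots,L+1\}$ be the set of edges of the interval $\{0,\dots,L+1\}$.

We first write down the equilibrium profile. Let $t:=\sqrt{1+1/\alpha}$, and define $(s_j,j\in\Z)$ by
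$$
s_0=0,\qquad s_1=1,\qquad s_{j-1}+s_{j+1}=ts_j .
$$
If $\alpha\le1/3$, then $t\ge2$ and $(s_j,j\ge0)$ is increasing. If $\alpha>1/3$, then $t=2\cos\theta$ with $0<\theta<\pi/3$, and $s_j=\sin(j\theta)/\sin\theta$. In that case $1/\alpha=1+2\cos2\theta$, so $\alpha<\alpha_L$ means $\theta<\pi/(L+2)$. In both cases $s_1,\dots,s_{L+1}$ are positive.

Let $r_j:=s_{L+2-j}$, which obeys the same recursion, and $p_j:=s_jr_j$. Subtracting
$$
p_{j-1}=(ts_j-s_{j+1})(tr_j-r_{j+1})
\quad\text{from}\quad
p_{j+2}=(ts_{j+1}-s_j)(tr_{j+1}-r_j)
$$
gives $p_{j+2}-p_{j-1}=(p_{j+1}-p_j)/\alpha$ for all $j$. With $Z:=\sum_{j\in E}p_j$, define
$$
u_j:=\frac{p_j}{Z}\,1_{\{j\in E\}},
\qquad
d_j:=-\alpha u_{j-1}+u_j-u_{j+1}+\alpha u_{j+2}.
$$
Thus $u$ is a probability vector that is positive on all of $E$. Since $p_0=p_{L+2}=0$ and $p_{-1}=p_{L+3}=-s_{L+3}$, the identity for $p$ yields
\begin{equation}\label{d}
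d_1=\dots=d_L=0,\qquad d_0=-d_{L+1}=-\alpha s_{L+3}/Z .
\end{equation}
If $\alpha_{L+1}<\alpha<\alpha_L$, then $\pi<(L+3)\theta<2\pi$, and therefore $d_0>0$.

\medbreak
The \emph{upstream intensity} of the jump made at time $k$ is
$$
I_k:=-(X_{k+1}-X_k)\Delta_k .
$$
It is positive when the jump goes against the stream. The following deterministic estimate is proved in Section \ref{s:det}.

\begin{proposition}\label{det}
There is a constant $C=C(\alpha,L)$ with the following property. Let $0\le m\le n$ and $M\ge1$. Let $X_0,\dots,X_n$ be a nearest neighbour path, with any starting point, such that
\begin{itemize}
\item $X_m,\dots,X_n$ belong to $\{0,\dots,L+1\}$;
\item $I_k\le M$ for every $k<n$ with $X_k\in\{1,\dots,L\}$.
\end{itemize}
Then $|\ell(n,j)-nu_j|\le C\sqrt{n(M+m)}$ for all $j\in\Z$.
\end{proposition}

For the random walk, \eqref{law} gives
\begin{equation}\label{tail}
\condprob{I_k>y}{\cF_k}\le\exp(-2\beta y)\qquad(y\ge0).
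\end{equation}
By the Borel--Cantelli lemma, almost surely $I_k\le\sqrt k$ for all large $k$, and hence $\max_{k<n}I_k\le\sqrt n$ for all large $n$. If the walk stays in $\{x,\dots,x+L+1\}$ from some time $m$ on, we may then apply the proposition to the path $X-x$ with $M=\sqrt n$. Letting $n\to\infty$ proves:

\begin{corollary}\label{lln}
Let $0<\alpha<\alpha_L$. Almost surely, if the walk eventually stays in an interval $\{x,\dots,x+L+1\}$, then $\ell(n,x+j)/n\to u_j>0$ for all $j\in E$. In particular, it then visits all $L+2$ sites of this interval infinitely often.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Here $d_0>0$, so we can choose $n_0\ge1$ such that
$$
\sum_{n\ge n_0}\exp(-2\beta\sqrt n)<1
\quad\text{and}\quad
d_0n-2(1+\alpha)Cn^{3/4}>\sqrt n\ \text{ for all }n\ge n_0 .
$$
Consider the path of $n_0$ steps from $0$ that jumps inwards at $0$ and at $L+1$, and at the other sites jumps to the right if and only if $\Delta_k\ge0$. Its jumps from $\{1,\dots,L\}$ all have $I_k\le0$. Let $G$ be the event that $X$ begins with this path and that $I_n\le\sqrt n$ for all $n\ge n_0$. Every finite path from $0$ has positive probability, so $\mathbf P(G)>0$ by \eqref{tail} and a union bound.

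On $G$, suppose that the walk has stayed in $\{0,\dots,L+1\}$ up to a time $n\ge n_0$. Proposition \ref{det}, with $m=0$ and $M=\sqrt n$, gives $|\Delta(n,j)-nd_j|\le2(1+\alpha)Cn^{3/4}$ for all $j$. By \eqref{d},
$$
\Delta(n,0)>\sqrt n\qquad\text{and}\qquad\Delta(n,L+1)<-\sqrt n .
$$
A jump out of the interval at time $n$ would thus have $I_n>\sqrt n$, which is excluded on $G$. So the walk never leaves the interval. By Corollary \ref{lln}, $\cL=\{0,\dots,L+1\}$ almost surely on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $0<\alpha<\alpha_{L+1}$. If $1\le\#\cL\le L+2$, then the walk eventually stays in an interval of $L+3$ sites without visiting all of them infinitely often. This has probability zero, by Corollary \ref{lln} with $L+1$ in place of $L$.

The case $\alpha\le0$ can be seen directly. Suppose that $\cL$ is finite with left endpoint $x$. Then $\ell(n,x-1)$ and $\ell(n,x)$ are bounded while $\ell(n,x+1)\to\infty$, so that $\Delta(n,x)\to-\infty$. At every late visit to $x$, the walk therefore jumps to $x-1$ with conditional probability at least $1/2$. As $x-1\notin\cL$, the conditional Borel--Cantelli lemma shows that this event has probability zero for each $x$.
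\end{proof}

\section{Proof of the deterministic estimate}\label{s:det}

For finitely supported real functions on the edges, let $\ip fg:=\sum_jf_jg_j$ and $\|f\|^2:=\ip ff$, and set
$$
(Af)_j:=(1-\alpha)f_j-\alpha(f_{j-1}+f_{j+1}),\qquad Q(f):=\ip f{Af}.
$$
The matrix $A$ is symmetric. Write $\ell_k:=\ell(k,\cdot)$ and call $A\ell_k$ the \emph{potential} at time $k$. The definitions of $\Delta$ and $d$ read
\begin{equation}\label{grad}
\Delta(k,j)=(A\ell_k)_j-(A\ell_k)_{j+1},\qquad d_j=(Au)_j-(Au)_{j+1}.
\end{equation}
In particular, $Au$ is constant on $E$, by \eqref{d}. Let $H$ be the space of functions that vanish outside $E$ and have sum zero. We need two short lemmas.

\begin{lemma}\label{wirtinger}
For all $v\in H$,
$$
Q(v)\ge\kappa\|v\|^2,\qquad\text{where }\ \kappa:=1-\alpha\Big(1+2\cos\frac{2\pi}{L+2}\Big)>0 .
$$
\end{lemma}

\begin{proof}
View $(v_0,\dots,v_{L+1})$, with $v_0=0$, as a function on the cycle of length $L+2$. The adjacency matrix of this cycle has the eigenvalues $2\cos(2\pi q/(L+2))$ for $0\le q\le L+1$, and $q=0$ corresponds to the constants. Since $v$ is orthogonal to the constants,
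$$
\sum_jv_jv_{j+1}\le\cos\Big(\frac{2\pi}{L+2}\Big)\|v\|^2 .
$$
This is the discrete Wirtinger inequality. Insert it in $Q(v)=(1-\alpha)\|v\|^2-2\alpha\sum_jv_jv_{j+1}$. The condition $\kappa>0$ is exactly $\alpha<\alpha_L$.
\end{proof}

\begin{lemma}\label{valley}
In the setting of Proposition \ref{det}, let $m\le k<n$, and let $e\in E$ be the edge joining $X_k$ to $X_{k+1}$. Then
$$
(A\ell_k)_e\le\min_{i\in E}(A\ell_k)_i+2LM .
$$
\end{lemma}

\begin{proof}
Consider a site $j$ with $1\le j<e$, so that $X_k\ge j$ and $X_{k+1}\ge j$. If $j$ has not been visited by time $k$, then $\Delta(k,j)=\alpha\ell(k,j+2)\ge0$. Otherwise, let $k'$ be the last time in $[0,k]$ at which the path is at $j$. The jump at time $k'$ is to the right, so $\Delta(k',j)\ge-M$. Between the times $k'$ and $k$, the path crosses the edge $j+1$ at most once. Apart from this it crosses only edges $i\ge j+2$, which cannot decrease the stream at $j$. Hence $\Delta(k,j)\ge-M-1\ge-2M$.

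By symmetry, $\Delta(k,j)\le2M$ for $e\le j\le L$. Now sum the first identity of \eqref{grad} over the at most $L$ sites lying between the edge $e$ and a given edge $i\in E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
For $m\le k\le n$, let
$$
v_k:=\ell_k-\ell_m-(k-m)u\ \in H .
$$
If the edge $e$ is crossed at time $k$, then $v_{k+1}=v_k+w$, where $w:=1_{\{e\}}-u\in H$. Since $Au$ is constant on $E$, we have $\ip w{Au}=0$, and so
$$
Q(v_{k+1})-Q(v_k)=2\ip w{Av_k}+Q(w)=2\ip w{A\ell_k}-2\ip w{A\ell_m}+Q(w).
$$
As $u$ is a probability vector on $E$, Lemma \ref{valley} gives
$$
\ip w{A\ell_k}=(A\ell_k)_e-\sum_{i\in E}u_i(A\ell_k)_i\le2LM .
$$
The entries of $A$ are at most $a:=1+\alpha$ in absolute value, while $\sum_j|w_j|\le2$ and $\sum_j\ell(m,j)=m$. Therefore
$$
Q(v_{k+1})-Q(v_k)\le4LM+4am+4a\le4(L+a)(M+m).
$$
Summing over $k$, and using $v_m=0$ and Lemma \ref{wirtinger}, we get
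$$
\kappa\|v_n\|^2\le Q(v_n)\le4(L+a)\,n(M+m).
$$
Finally, each coordinate of $\ell_n-nu-v_n=\ell_m-mu$ is at most $m\le\sqrt{nm}$ in absolute value. The proposition follows, with $C=1+2\sqrt{(L+a)/\kappa}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

\begin{itemize}
\item
The two bounds on $\alpha$ in Theorem \ref{main}(i) have separate roles. The bound $\alpha<\alpha_L$ makes $Q$ strictly convex on the probability vectors on $E$, with minimizer $u$, and this determines the local time profile. The bound $\alpha>\alpha_{L+1}$ is used only to make the streams of that profile point inwards at the two endpoints.

\item
The theorem does not need the logarithmic estimates of \cite{ETW}, but the same computation gives them, by the argument used for the fast rate of herding in \cite{CWS}. In the proof of Proposition \ref{det}, let $g$ be the restriction of $Av_k$ to $E$, and let $K:=2LM+2am$. Lemma \ref{valley} gives $g_e\le\min g+K$, so that
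$$
\ip w{Av_k}\le K-\Big(\min_{i\in E}u_i\Big)(\max g-\min g).
$$
Since $v_k$ has sum zero, Lemma \ref{wirtinger} gives $\kappa\|v_k\|\le\sqrt{L+1}\,(\max g-\min g)$. Hence, for some $c=c(\alpha,L)>0$,
$$
Q(v_{k+1})-Q(v_k)\le2K+4a-c\|v_k\| .
$$
A step that increases $Q$ thus ends with $\|v_{k+1}\|\le2+(2K+4a)/c$. It follows that $Q(v_n)$ is at most a constant times $(M+m)^2$, and the conclusion of the proposition improves to
$$
|\ell(n,j)-nu_j|\le C'(\alpha,L)\,(M+m).
$$
For $m=0$, this bounds the streams at the sites $1,\dots,L$ by a multiple of $M$, which is the content of \cite[Proposition 2]{ETW}. By \eqref{tail}, almost surely $I_k\le\beta^{-1}\log k$ for all large $k$. So in Corollary \ref{lln} we have in fact $\ell(n,x+j)=nu_j+O(\log n)$.

\item
When $\alpha>\alpha_{L+1}$, the form $Q$ is no longer positive on the functions of sum zero on an interval of $L+3$ or more sites. The argument therefore does not address the conjecture of \cite{ETW} that $\#\cL=L+2$ almost surely for $\alpha\in(\alpha_{L+1},\alpha_L)$, for which we refer to \cite{Kious}.
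\end{itemize}

\begin{thebibliography}{9}

\bibitem{BLO}
F. Bach, S. Lacoste-Julien, G. Obozinski:
On the equivalence between herding and conditional gradient algorithms.
In: {\sl Proceedings of the 29th International Conference on Machine Learning} (2012), arXiv:1203.4523.

\bibitem{CWS}
Y. Chen, M. Welling, A. Smola:
Super-samples from kernel herding.
In: {\sl Proceedings of the 26th Conference on Uncertainty in Artificial Intelligence} (2010).

\bibitem{ETW}
A. Erschler, B. T\'oth, W. Werner:
Stuck walks.
{\sl Probab. Theory Rel. Fields}, {\bf 154}: 149--163 (2012), arXiv:1011.1103.

\bibitem{ETW2}
A. Erschler, B. T\'oth, W. Werner:
Some locally self-interacting walks on the integers.
arXiv:1011.1102 (2010).

\bibitem{FTT}
K. Fan, O. Taussky, J. Todd:
Discrete analogs of inequalities of Wirtinger.
{\sl Monatsh. Math.}, {\bf 59}: 73--90 (1955).

\bibitem{Kious}
D. Kious:
Stuck walks: a conjecture of Erschler, T\'oth and Werner.
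{\sl Ann. Probab.}, {\bf 44}: 883--923 (2016), arXiv:1309.1586.

\bibitem{Toth}
B. T\'oth:
The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems.
{\sl Ann. Probab.}, {\bf 23}: 1523--1556 (1995).

\bibitem{Welling}
M. Welling:
Herding dynamical weights to learn.
In: {\sl Proceedings of the 26th International Conference on Machine Learning} (2009).

\end{thebibliography}
\end{document}
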